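\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ed}{\mathsf{e}}
\newcommand{\vx}{\mathsf{v}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}[definition]{Assumption}

\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title[Arbitrary dynamics for drift--diffusion--Poisson models]{Arbitrary dynamics at arbitrarily small bias for drift--diffusion models with recombination and self-consistent potential}
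\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the three-dimensional semiconductor drift--diffusion equations with constant mobilities, trap-assisted or Shockley--Read--Hall recombination, and two Ohmic contacts at a constant voltage difference. Without voltage, the entropy excludes recurrent motion. We prove that every non-zero voltage permits arbitrary finite-dimensional dynamics: for a suitable smooth doping profile, a prescribed vector field is reproduced, up to a rescaling of time and an arbitrarily small error, on an exponentially attracting invariant manifold. It suffices that either the thermal emission of carriers or the size of the device be small. In particular, the van Roosbroeck system with time-independent data has stable periodic solutions and chaotic attractors.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let a semiconductor device occupy a bounded domain $\Omega\subset\R^3$. We describe its state by the system
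\begin{equation}
\label{eqsystem}
\begin{cases}
\begin{aligned}
\partial_t n &= \nabla\cdot J_n+R_n, & J_n&:=\nabla n+n\nabla\psi,\\
\partial_t p &= \nabla\cdot J_p+R_p, & J_p&:=\nabla p-p\nabla\psi,\\
\varepsilon\,\partial_t n_{tr} &= R_p-R_n,\\
-\lambda\,\Delta\psi &= n-p+\varepsilon n_{tr}-D,
\end{aligned}
\end{cases}
\end{equation}
with the reaction rates
\[
R_n:=c_n\big(n_0n_{tr}-n(1-n_{tr})\big),\qquad R_p:=c_p\big(p_0(1-n_{tr})-p\,n_{tr}\big).
\]
Here $n$ and $p$ are the electron and hole densities, $n_{tr}$ is the occupied fraction of the traps, $\psi$ is the electrostatic potential, and $D=D(x)$ is the doping profile. The constant $\varepsilon\ge0$ is the trap density, $c_n,c_p>0$ are capture coefficients, and $c_nn_0,c_pp_0>0$ are thermal emission rates. This is the model of \cite{GMS07,FK21} without external potentials; in the notation of \cite{FK21}, $c_n=(\tau_nn_0)^{-1}$ and $c_p=(\tau_pp_0)^{-1}$. For $\varepsilon=0$, and at steady states for any $\varepsilon$, the third equation gives
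\begin{equation}
\label{eqsrh}
n_{tr}=\frac{c_nn+c_pp_0}{S},\qquad R_n=R_p=\frac{c_nc_p(n_0p_0-np)}{S},
\end{equation}
where $S:=c_n(n+n_0)+c_p(p+p_0)$. Thus $\varepsilon=0$ is the classical van Roosbroeck system with Shockley--Read--Hall recombination and intrinsic density $\sqrt{n_0p_0}$, see \cite{MRS90}.

A constant bias $U\in\R$, measured in units of the thermal voltage, is applied between two Ohmic contacts $\Gamma_+,\Gamma_-\subset\partial\Omega$. Outside $\Gamma:=\Gamma_+\cup\Gamma_-$ the boundary is insulating. We call $D$ \emph{admissible} if it is smooth and equals a constant $D_\Gamma>0$ near $\partial\Omega$. With $\hat n$ the outer normal, the boundary conditions are
\begin{equation}
\label{eqbc}
\begin{aligned}
n=n_\Gamma,\quad p=p_\Gamma,\quad \psi=\pm U/2 &\qquad\text{on }\Gamma_\pm,\\
\hat n\cdot J_n=\hat n\cdot J_p=\hat n\cdot\nabla\psi=0 &\qquad\text{on }\partial\Omega\setminus\Gamma,
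\end{aligned}
\end{equation}
where $n_\Gamma,p_\Gamma>0$ are uniquely determined by local equilibrium and charge neutrality:
\begin{equation}
\label{eqohmic}
n_\Gamma p_\Gamma=n_0p_0,\qquad n_\Gamma-p_\Gamma+\frac{\varepsilon n_\Gamma}{n_\Gamma+n_0}=D_\Gamma.
\end{equation}
The built-in potential is the same at both contacts and has been subtracted from $\psi$.

Our aim is to determine which large-time behaviour \eqref{eqsystem}--\eqref{eqohmic} allows. For boundary data compatible with thermal equilibrium, here $U=0$, the relative entropy is a Lyapunov functional. Gajewski and Gr\"oger \cite{GG86,GG89} used it to prove convergence to equilibrium for the van Roosbroeck system. Fellner and Kniely \cite{FK21} obtained explicit exponential rates for the insulated model with traps. They asked whether such arguments extend to devices that carry a current, and described the equilibration of such models as largely open.

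For $U\ne0$, the convergence theorems we know concern data near thermal equilibrium or weak currents. We refer to Kan and Suzuki \cite{KS20}, to the recent work of J\"ungel and Nguyen \cite{JN26}, and to \cite{CIL22,Lee25} for electrolytes. For general data, Fang and Ito \cite{FI95} constructed a compact attractor and estimated its dimension, and steady states need not be unique \cite{Moc82,Ste89}. Oscillations are familiar from models with field-dependent coefficients \cite{BT10}, from the physical theory of recombination waves \cite{KP65}, and, on the level of circuit models, from transistor oscillators. However, we are not aware of a proof that the van Roosbroeck system with constant mobilities and time-independent data has even one non-stationary periodic solution. We show that it has every kind of robust finite-dimensional dynamics, and that the same is true for each $\varepsilon>0$. No minimal voltage is required. By contrast, the ideal CMOS inverter has gain above one only for $|U|>2\ln2$ \cite{MD00}.

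Let $W^{1,q}_\Gamma$ be the closure in $W^{1,q}(\Omega)$ of the smooth functions vanishing near $\Gamma$, and put $H^1_\Gamma:=W^{1,2}_\Gamma$ and $W^{-1,q}_\Gamma:=(W^{1,q'}_\Gamma)^*$. Divergences are always understood as $\langle\nabla\cdot J,f\rangle:=-\int_\Omega J\cdot\nabla f\,dx$ for $f$ vanishing on $\Gamma$. This encodes the second line of \eqref{eqbc}.

\begin{assumption}
\label{assump}
The following data are fixed in the whole paper.
\begin{itemize}
\item $\Omega\subset\R^3$ is a bounded Lipschitz domain. The contacts $\Gamma_\pm\subset\partial\Omega$ are disjoint, closed, Ahlfors $2$-regular, and have non-empty relative interior.
\item $-\Delta:W^{1,q}_\Gamma\to W^{-1,q}_\Gamma$ is an isomorphism for some $q\in(3,6]$.
\item $\lambda,c_n,c_p>0$, $\varepsilon\ge0$, and $U\neq0$ are arbitrary.
\end{itemize}
\end{assumption}

The second condition is the usual one in the three-dimensional theory, see \cite{DR19} and the geometries discussed there. It holds, for instance, for a cuboid contacted on two opposite faces. We write $G:=(-\lambda\Delta)^{-1}$, which is bounded from $L^2(\Omega)$ to $W^{1,q}_\Gamma\subset C(\ol\Omega)$. Let $h\in W^{1,q}(\Omega)$ be the harmonic function that satisfies the boundary conditions for $\psi$. Then
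\begin{equation}
\label{eqpsi}
\psi=h+G(n-p+\varepsilon n_{tr}-D).
\end{equation}

\begin{definition}
Put $z:=(n-n_\Gamma,p-p_\Gamma,n_{tr})$ and
\[
\X:=(W^{-1,q}_\Gamma)^2\times C(\ol\Omega),\qquad \X^1:=(W^{1,q}_\Gamma)^2\times C(\ol\Omega).
\]
If $\varepsilon=0$, we drop the last component, use \eqref{eqsrh}, and consider only states with $S>0$ on $\ol\Omega$. By means of \eqref{eqpsi} we write \eqref{eqsystem}--\eqref{eqohmic} as
\begin{equation}
\label{eqabstract}
\dot z=\F(z,D).
\end{equation}
Let $\X^\alpha$ be the fractional power spaces of $\operatorname{diag}(-\Delta,-\Delta,1)$, with $\alpha$ as in the next proposition. A \emph{solution} is a function $z\in C([0,T);\X^\alpha)\cap C((0,T);\X^1)\cap C^1((0,T);\X)$ satisfying \eqref{eqabstract}.
\end{definition}

\begin{proposition}[Local Solutions]
\label{proplocal}
There is $\alpha\in(0,1)$ such that each component of $\X^\alpha$ embeds into $C(\ol\Omega)$, and \eqref{eqabstract} is a semilinear parabolic equation whose nonlinearity maps $(z,D)\in\X^\alpha\times C(\ol\Omega)$ smoothly into $\X$. In particular, \eqref{eqabstract} generates a smooth local semiflow in $\X^\alpha$.
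\end{proposition}

The core of the paper is the construction of steady states that are degenerate to any given order and can be fully unfolded through the doping. For integers $N,d\ge1$, let $\PP$ be the space of polynomial maps $\R^N\to\R^N$ of degree at most $d$. If $\Phi(\xi,\theta)\in\R^N$ is smooth near a point $(0,\theta_*)\in\R^N\times\PP$, we denote by $\T\Phi(\theta)\in\PP$ the Taylor polynomial of degree $d$ of $\Phi(\cdot,\theta)$ at $\xi=0$. We call $\theta_*$ a \emph{regular zero} of $\T\Phi$ if $\T\Phi(\theta_*)=0$ and the derivative of $\T\Phi$ at $\theta_*$ is invertible. Regular zeros persist under $C^{d+1}$-small perturbations of $\Phi$.

\begin{proposition}[Degenerate Steady States]
\label{propsteady}
For all $N,d\ge1$ there is $\delta_0>0$ such that the following holds for $0<n_0,p_0\le\delta_0$. There exist $\varphi_1,\dots,\varphi_N\in\X$, a point $\theta_*\in\PP$, a smooth family of admissible profiles $D_\theta$ with a common value $D_\Gamma$, and smooth maps $z(\xi,\theta)\in\X^1$ and $\Phi(\xi,\theta)\in\R^N$, defined near $(0,\theta_*)$, which satisfy
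\begin{equation}
\label{eqquasi}
\F\big(z(\xi,\theta),D_\theta\big)=\sum_{i=1}^N\Phi_i(\xi,\theta)\,\varphi_i
\end{equation}
and have these properties.
\begin{itemize}
\item[(a)] $\theta_*$ is a regular zero of $\T\Phi$. The steady state $z_*:=z(0,\theta_*)$ has $n,p>0$ and $0<n_{tr}<1$ on $\ol\Omega$.
\item[(b)] Zero is a semisimple eigenvalue of $\LL:=\partial_z\F(z_*,D_{\theta_*})$, and the vectors $\partial_{\xi_j}z(0,\theta_*)$, $1\le j\le N$, are a basis of $\ker\LL$. The rest of the spectrum lies in a half-plane $\{\re s\le-\gamma_0\}$ with $\gamma_0>0$.
\item[(c)] No non-trivial linear combination of the $\varphi_i$ lies in the range of $\LL$.
\end{itemize}
\end{proposition}

Our main result follows from this by a centre manifold reduction. Let $\B$ be the closed unit ball of $\R^N$.

\begin{theorem}[Realisation of Arbitrary Dynamics]
\label{thmmain}
Let $N,\ell\ge1$ and $\eta>0$, and let $X$ be a $C^\ell$ vector field on $\B$ that points strictly inward on $\partial\B$. There is $\delta_0>0$ such that, whenever $0<n_0,p_0\le\delta_0$, one can find an admissible doping profile $D$, a $C^{\ell+1}$ embedding $Z:\B\to\X^\alpha$, a constant $c>0$, and an inward pointing vector field $Y$ with
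\[
\|Y-X\|_{C^\ell(\B)}<\eta
\]
for which the following statements hold.
\begin{itemize}
\item[(i)] If $\dot y=c\,Y(y)$ and $y(0)\in\B$, then $Z(y(t))$, $t\ge0$, solves \eqref{eqsystem}--\eqref{eqohmic}. All states in $\mathcal M:=Z(\B)$ satisfy $n,p>0$ and $0<n_{tr}<1$ on $\ol\Omega$.
\item[(ii)] There are $C,\gamma>0$ such that every solution starting sufficiently close to $\mathcal M$ in $\X^\alpha$ is global and obeys
\[
\dist(z(t),\mathcal M)\le Ce^{-\gamma t}\dist(z(0),\mathcal M),\qquad t\ge0.
\]
\item[(iii)] If $\mathcal A\subset\B$ is a compact, asymptotically stable invariant set of $Y$, then $Z(\mathcal A)$ is asymptotically stable in $\X^\alpha$.
\end{itemize}
\end{theorem}

Small $n_0$ and $p_0$ correspond to a wide band gap with a deep trap level. This hypothesis serves only to make the holes and traps a perturbation of the electron dynamics. For the unipolar model, the proof needs no smallness at all. For the full model, the hypothesis can be traded for small size.

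\begin{theorem}[Arbitrary Materials]
\label{thmsmall}
Let $N,\ell,\eta,X$ be as above and let $n_0,p_0>0$ be arbitrary. For all sufficiently small $\rho>0$, the conclusions of Theorem \ref{thmmain} hold on the domain $\rho\Omega$ with contacts $\rho\Gamma_\pm$.
\end{theorem}

\begin{corollary}[Oscillations and Chaos]
\label{corchaos}
Let $\Sigma$ be a finite disjoint union of closed smooth manifolds and $X_0$ a smooth vector field on $\Sigma$. Fix a $C^1$ neighbourhood of $X_0$. If $n_0,p_0$ or the size of the device are small enough, then for some admissible $D$ the system has an asymptotically stable invariant manifold diffeomorphic to $\Sigma$. Up to a constant change of the time scale, the flow on it is generated by a vector field from the given neighbourhood. In particular, each of the following occurs for every $U\ne0$ and every $\varepsilon\ge0$:
\begin{itemize}
\item any finite number of coexisting asymptotically stable steady states and asymptotically stable non-stationary periodic orbits;
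\item attractors of arbitrarily large dimension that carry Anosov flows and have positive topological entropy.
\end{itemize}
\end{corollary}

Hence the equilibration question of \cite{FK21} has a negative answer in general. A biased device may have an open set of solutions that approach no steady state, and it may admit no functional that decreases strictly along all non-stationary solutions.

The idea of the proof is to let the doping draw a circuit. It creates $N$ wells that store electrons, and a weakly conducting resistor network that joins them to the contacts. The stored charges shift the potential by some function $W$, and this multiplies a conductance located at $x$ by $e^{-W(x)}$. Two resistors at different places therefore act as a coin whose bias depends on the charges. A binary tree of such pairs evaluates a Bernstein polynomial, so the currents into the wells can be made nearly arbitrary functions of the charges, however small $U$ is. A linearised entropy estimate then shows that all other modes decay.

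Several ingredients have predecessors. Realising jets and vector fields on invariant manifolds of parabolic equations is a method of Pol\'a\v cik \cite{Pol95} and Vakulenko \cite{Vak00}. The approximation of networks by three-dimensional scalar conductivities is in the spirit of Camar-Eddine and Seppecher \cite{CS02}; we prove the version we need. Evaluating Bernstein polynomials by coin tosses is the principle of Bernoulli factories \cite{KO94}.

Section \ref{secwells} proves Proposition \ref{proplocal} and introduces the wells. Section \ref{secnetwork} designs the network. Proposition \ref{propsteady} is proved in Section \ref{secsteady}, and the two theorems and the corollary in Section \ref{secproof}. We close with some open problems.

\section{Local solutions and isolated wells}
\label{secwells}

\begin{proof}[Proof of Proposition \ref{proplocal}]
Under the first item of Assumption \ref{assump}, $\Delta$ generates an analytic semigroup on $W^{-1,q}_\Gamma$ for $q\ge2$ \cite[Section 11]{ABHR15}. By the second item its domain is $W^{1,q}_\Gamma$. For $f\in W^{1,q}_\Gamma$ we have $\|f\|_{L^2}^2\le C\|f\|_{W^{-1,q}_\Gamma}\|f\|_{W^{1,q}}$. Since $q>3$, the Gagliardo--Nirenberg inequality then gives
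\[
\|f\|_{C(\ol\Omega)}\le C\|f\|_{W^{-1,q}_\Gamma}^{1-\beta}\|f\|_{W^{1,q}}^{\beta}
\]
for some $\beta<1$. This yields the embedding for $\alpha\in(\beta,1)$, see \cite[Section 1.4]{Hen81}. By \eqref{eqpsi}, $\psi\in W^{1,q}(\Omega)$ is a continuous affine function of $(z,D)$. The map $(n,\psi)\mapsto\nabla\cdot(n\nabla\psi)$ is bounded and bilinear from $C(\ol\Omega)\times W^{1,q}(\Omega)$ to $W^{-1,q}_\Gamma$, and the reaction terms are smooth maps into $C(\ol\Omega)$. The semiflow is thus provided by \cite[Sections 3.3--3.4]{Hen81}.
\end{proof}

We shall also use that, for real $\psi\in W^{1,q}(\Omega)$,
\begin{equation}
\label{eqiso}
f\mapsto\nabla\cdot(e^{-\psi}\nabla f)\quad\text{is an isomorphism }W^{1,q}_\Gamma\to W^{-1,q}_\Gamma.
\end{equation}
Indeed, this map is injective, and it is the sum of the isomorphism $f\mapsto\Delta(e^{-\psi}f)$ and the compact map $f\mapsto\nabla\cdot(e^{-\psi}f\nabla\psi)$.

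Fix $N$ and $d$. Choose balls $\Omega_i=B(o_i,r_0)$, $1\le i\le N$, such that the closed balls $\ol B(o_i,2r_0)$ are disjoint and lie in $\Omega$. We call the $\Omega_i$ \emph{wells} and put $\Omega':=\Omega\setminus\bigcup_i\ol{\Omega_i}$. We attach three functions to each well.
\begin{itemize}
\item $\chi_i\in C_c^\infty(\Omega)$ is radial about $o_i$, non-increasing in the radius, equal to $1$ on $B(o_i,r_0/2)$, and positive exactly on $\Omega_i$. We set $\chi:=\sum_i\chi_i$.
\item $\zeta_i\in C_c^\infty(B(o_i,2r_0))$ equals $1$ on $\Omega_i$.
\item $\varphi_i$ is the indicator function of $B(o_i,r_0/2)$ divided by its volume. We write $\langle f\rangle_i:=\int_\Omega\varphi_if\,dx$ and identify $\varphi_i$ with $(\varphi_i,0,0)\in\X$.
\end{itemize}
For $0<t<1$ the set $\{\chi_i>t\}$ is a ball with radius between $r_0/2$ and $r_0$. Integrating Poincar\'e's inequality on these balls with respect to $t$ gives
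\begin{equation}
\label{eqpoincare}
\int_\Omega\chi_i\,|f-\langle f\rangle_i|^2\,dx\le C\int_\Omega\chi_i\,|\nabla f|^2\,dx,\qquad f\in H^1(\Omega).
\end{equation}

If the wells are isolated and the quasi-Fermi potential in $\Omega_i$ is $\xi_i$, the relevant Poisson equation is
\begin{equation}
\label{eqpb}
\Psi_0(v,\xi):=v-h-G\Big(\sum_i\chi_ie^{\xi_i-v}-\chi e^{-h}\Big)=0.
\end{equation}
We have $\Psi_0(h,0)=0$. The derivative $f\mapsto f+G(\chi e^{-h}f)$ at this point is a compact perturbation of the identity on $C(\ol\Omega;\C)$. It is injective, because an element of its kernel satisfies $\int_\Omega(\lambda|\nabla f|^2+\chi e^{-h}|f|^2)\,dx=0$. So \eqref{eqpb} has a locally unique holomorphic solution $v^0(\xi)$ near $0\in\C^N$ with $v^0(0)=h$, and it is real for real $\xi$. The derivatives $v_j:=\partial_{\xi_j}v^0(0)$ satisfy
\begin{equation}
\label{eqk0}
v_j=Gk_j^0,\qquad k_j^0:=\partial_{\xi_j}\Big(\sum_i\chi_ie^{\xi_i-v^0(\xi)}\Big)\Big|_{\xi=0}=\chi e^{-h}(\zeta_j-v_j).
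\end{equation}
The next lemma says that $\xi$ can be read off both from the stored charges and from the potential outside the wells.

\begin{lemma}
\label{lemcapacity}
The matrix $\mathsf C_{ij}:=\int_\Omega k_j^0\zeta_i\,dx$ is invertible. Moreover, there are points $x_0,\dots,x_N\in\Omega'$ such that $\big(v_j(x_l)-v_j(x_0)\big)_{1\le j,l\le N}$ is invertible.
\end{lemma}

\begin{proof}
For $\beta\in\R^N\setminus\{0\}$ put $\zeta:=\sum_j\beta_j\zeta_j$, $V:=\sum_j\beta_jv_j$, and $k:=\chi e^{-h}(\zeta-V)$. Then $V=Gk$ and
\[
\beta\cdot\mathsf C\beta=\int_\Omega k\zeta\,dx=\int_\Omega\chi e^{-h}(\zeta-V)^2\,dx+\lambda\int_\Omega|\nabla V|^2\,dx>0,
\]
since equality would force $V=0$ and then $\beta=0$. We also have $\int_\Omega k\zeta\,dx=\lambda\int_{\Omega'}\nabla V\cdot\nabla\zeta\,dx$, so $V$ is not constant on $\Omega'$. Hence, for fixed $x_0\in\Omega'$, the vectors $(v_j(x)-v_j(x_0))_j$ with $x\in\Omega'$ span $\R^N$.
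\end{proof}

We let the parameter $\theta\in\PP$ act on the network in the same way as $\xi$. Put $M:=N+\dim\PP$, denote the coefficients of $\theta$ by $\theta_{N+1},\dots,\theta_M$, and write $\omega:=(\xi,\theta)\in\R^M$. Choose further points $x_{N+1},\dots,x_M\in\Omega'$ so that $x_0,\dots,x_M$ are distinct. Take real functions $g_j\in C_c^\infty(\Omega)$, $N<j\le M$, with $g_j(x_l)=\delta_{jl}$ for $0\le l\le M$, and set
\[
g_\theta:=\sum_{j>N}\theta_jg_j,\qquad W_\omega:=v^0(\xi)+g_\theta.
\]
We fix an open ball $\mathcal V\subset\C^M$ about $0$ on which $W_\omega$ is holomorphic and $\|W_\omega-h\|_{C(\ol\Omega)}\le1$. For real $\omega\in\mathcal V$ define
\begin{equation}
\label{eqpi}
\pi_l(\omega):=\frac{e^{-W_\omega(x_l)}}{e^{-W_\omega(x_l)}+e^{-W_\omega(x_0)}}\in(0,1),\qquad1\le l\le M.
\end{equation}
The Jacobian of $\omega\mapsto(W_\omega(x_l)-W_\omega(x_0))_l$ at $0$ is block triangular. Its diagonal blocks are the second matrix of Lemma \ref{lemcapacity} and the identity. Therefore $\pi=(\pi_1,\dots,\pi_M)$ is a diffeomorphism near $\omega=0$.

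\section{Construction of prescribed currents}
\label{secnetwork}

Let $\sigma$ be a measurable function on $\Omega$ lying between two positive constants. For real $\omega\in\mathcal V$ and $b=(b_+,b_-,b_1,\dots,b_N)\in\R^{N+2}$, let $E^\sigma_\omega(b)$ be the minimum of
\[
\int_\Omega\sigma e^{-W_\omega}|\nabla u|^2\,dx
\]
over all $u\in H^1(\Omega)$ with $u=b_\pm$ on $\Gamma_\pm$ and $u=b_i$ on $\Omega_i$. This is a quadratic form in $b$. At the values
\begin{equation}
\label{eqb}
b_\pm=e^{\pm U/2},\qquad b_i=e^{\xi_i},
\end{equation}
and with $u$ the corresponding minimiser, the \emph{current into the $i$th well} is
\begin{equation}
\label{eqcurrent}
I_i^\sigma(\omega):=-\tfrac12\partial_{b_i}E^\sigma_\omega(b)=-\int_\Omega\sigma e^{-W_\omega}\nabla u\cdot\nabla\zeta_i\,dx.
\end{equation}

We first solve a discrete version of the design problem. A \emph{network} $\mathcal N$ is a finite connected graph with distinguished vertices $+,-,1,\dots,N$, called terminals, in which each edge $\ed$ has a weight $c_\ed>0$ and a location $x_\ed\in\Omega'$. Different edges may have the same location. Let $E^{\mathcal N}_\omega(b)$ be the minimum of
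\[
\sum_{\ed=\{\vx,\vx'\}}c_\ed\,e^{-W_\omega(x_\ed)}(u_\vx-u_{\vx'})^2
\]
over all functions $u$ on the vertices with terminal values $b$. We define $I_i^{\mathcal N}(\omega):=-\frac12\partial_{b_i}E^{\mathcal N}_\omega(b)$ at the values \eqref{eqb}. Our target is the evaluation map
\[
I^*(\xi,\theta):=\theta(\xi),
\]
for which $\T I^*$ is the identity of $\PP$.

\begin{lemma}
\label{lemtree}
There is a closed ball $\mathcal B\subset\mathcal V\cap\R^M$ about $0$ such that $I^*$ is a limit in $C^{d+1}(\mathcal B)$ of network currents $I^{\mathcal N}$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Take $b$ as in \eqref{eqb}. As $U\ne0$, we can define $f_i(\omega)$ by
\begin{equation}
\label{eqf}
e^{-W_\omega(x_0)}\big(b_-+(b_+-b_-)f_i(\omega)-e^{\xi_i}\big)=I_i^*(\omega).
\end{equation}
Then $f_i(0)=(1-b_-)/(b_+-b_-)\in(0,1)$. This is the only place where the proof uses $U\neq0$. Since $\pi$ is a local diffeomorphism, there are a ball $\mathcal B$ and smooth functions $F_i:[0,1]^M\to(0,1)$ with $f_i=F_i\circ\pi$ on $\mathcal B$. The Bernstein polynomials
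\[
B_KF_i(\pi):=\sum_{j\in\{0,\dots,K\}^M}F_i(j/K)\prod_{l=1}^M\binom K{j_l}\pi_l^{j_l}(1-\pi_l)^{K-j_l}
\]
converge to $F_i$ in $C^{d+1}([0,1]^M)$ as $K\to\infty$, see e.g.\ \cite{VV16}.

\smallskip\noindent
\textbf{Step 2.} Fix $K$ and a large number $T$. For each $i$ take a binary tree whose vertices are the words $w\in\{0,1\}^m$, $0\le m\le MK$. Let $l(m)\in\{1,\dots,M\}$ be congruent to $m$ modulo $M$. For a leaf $w$, let $j_l(w)$ count the ones of $w$ at the positions $m$ with $l(m)=l$, and put $F_w:=F_i(j(w)/K)$. The edges are as follows.
\begin{itemize}
\item Terminal $i$ is joined to the root $\emptyset$ with weight $1$ and location $x_0$.
\item A word $w$ of length $m-1<MK$ is joined to $w1$ with weight $T^m$ and location $x_{l(m)}$, and to $w0$ with weight $T^m$ and location $x_0$.
\item A leaf $w$ is joined to $+$ with weight $T^{MK+1}F_w$ and to $-$ with weight $T^{MK+1}(1-F_w)$. Both edges have location $x_0$.
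\end{itemize}
The $N$ trees are linked only through the terminals $\pm$.

\smallskip\noindent
\textbf{Step 3.} The minimiser satisfies Kirchhoff's law at each word. Divide this equation by the total conductance of the two edges leading away from the root. The resulting linear system has coefficients that are smooth in $(\omega,1/T)$ up to $1/T=0$. At $1/T=0$ it reads
\[
u_w=\pi_{l(m)}u_{w1}+(1-\pi_{l(m)})u_{w0}
\]
for words of length $m-1<MK$, and $u_w=b_-+(b_+-b_-)F_w$ for leaves. This system is triangular with unit diagonal, and it gives
\[
u_\emptyset=b_-+(b_+-b_-)B_KF_i(\pi(\omega)).
\]
By Cramer's rule, the root value for finite $T$ converges to this function in $C^{d+1}(\mathcal B)$ as $T\to\infty$. Finally, $I_i^{\mathcal N}=e^{-W_\omega(x_0)}(u_\emptyset-e^{\xi_i})$. In view of \eqref{eqf}, it remains to choose first $K$ and then $T$ large.
\end{proof}

\begin{lemma}
\label{lemwire}
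For every network $\mathcal N$ there are positive functions $\sigma_j$ with $\sigma_j-1\in C_c^\infty(\Omega)$ such that $I^{\sigma_j}\to I^{\mathcal N}$ in $C^{d+1}(\mathcal B)$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $r>0$ be small. To each edge $\ed$ assign a translate of the box $(-r,2r)\times(0,r)^2$ within distance $O(r)$ of $x_\ed$, so that the closed boxes are disjoint and lie in $\Omega'$. Each box consists of a middle cube $Q_\ed$ and two end cubes. We allot the end cubes to the two endpoints of $\ed$. In addition, we allot the well $\Omega_i$ to terminal $i$ and a relative interior point of $\Gamma_\pm$ to terminal $\pm$.

For each vertex, connect its pieces by polygonal arcs that run in $\Omega$, leave the boxes through their outer square faces, and otherwise avoid all boxes and wells. This is possible because removing the closed boxes and wells leaves $\Omega$ connected. Since the dimension is three, a small perturbation makes the arcs of different vertices disjoint. By thickening the arcs we obtain a connected open set $O_\vx\subset\Omega$ for each vertex $\vx$. It contains the cubes and the well allotted to $\vx$, and $O_\pm$ contains the part of $\Omega$ in a neighbourhood of the chosen point of $\Gamma_\pm$. Let $K_\vx:=\ol{O_\vx}$, with $\Gamma_\pm$ added if $\vx=\pm$. For thin tubes, the sets $K_\vx$ are pairwise disjoint, and near $\ol{Q_\ed}$ their union consists only of the two closed end cubes. For $\Lambda>1$ define
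\[
\sigma_{r,\Lambda}:=\frac{c_\ed}{r}\ \text{ on }Q_\ed,\qquad \sigma_{r,\Lambda}:=\Lambda\ \text{ on }\bigcup_\vx O_\vx,\qquad \sigma_{r,\Lambda}:=\frac1\Lambda\ \text{ elsewhere}.
\]

\smallskip\noindent
\textbf{Step 2.} Fix real $\omega$ and $b$, and let $(u_\vx)$ be the network minimiser. Consider the function that equals $u_\vx$ on each $K_\vx$ and interpolates affinely on each $\ol{Q_\ed}$. It is locally Lipschitz on a compact set, so it has a Lipschitz extension to $\R^3$. Using this extension as a competitor gives
\[
\limsup_{\Lambda\to\infty}E_\omega^{\sigma_{r,\Lambda}}(b)\le\sum_\ed c_\ed\Big(\sup_{Q_\ed}e^{-W_\omega}\Big)(u_\vx-u_{\vx'})^2.
\]
Conversely, the continuum minimisers $u^\Lambda$ have bounded energy, and $|u^\Lambda|\le|b|$ by truncation. Along a subsequence realising the lower limit of the energies, they converge weakly in $H^1$ of every box and of every $O_\vx$. The limit is a constant $u'_\vx$ on $O_\vx$, and it has the values $b$ at the terminals; for $\vx=\pm$ this follows from the weak continuity of the trace. Lower semicontinuity and the Cauchy--Schwarz inequality along the axis of each box give
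\[
\liminf_{\Lambda\to\infty}E_\omega^{\sigma_{r,\Lambda}}(b)\ge\sum_\ed c_\ed\Big(\inf_{Q_\ed}e^{-W_\omega}\Big)(u'_\vx-u'_{\vx'})^2.
\]
As $W_\omega$ is continuous, the upper and the lower limit both tend to $E^{\mathcal N}_\omega(b)$ as $r\to0$.

Each $\sigma=\sigma_{r,\Lambda}$ is an almost everywhere limit of functions $\wt\sigma$ with $\wt\sigma-1\in C_c^\infty(\Omega)$ and with common positive upper and lower bounds. The corresponding minimisers satisfy $\|\nabla(\wt u-u)\|_{L^2}\le C\|(\wt\sigma-\sigma)\nabla u\|_{L^2}\to0$, so the energies converge. A diagonal argument now provides smooth $\sigma_j$ of the required form such that $E^{\sigma_j}_\omega\to E^{\mathcal N}_\omega$, as quadratic forms, for all $\omega$ in a countable dense subset of $\mathcal V\cap\R^M$ that contains $0$.

\smallskip\noindent
\textbf{Step 3.} For complex $\omega\in\mathcal V$ we have $\re e^{-W_\omega}\ge e^{-1-h}\cos1$ and $|e^{-W_\omega}|\le e^{1-h}$. By the Lax--Milgram lemma, the Euler--Lagrange equation has a unique solution $u$, which is holomorphic in $\omega$. For real $b$ it satisfies $\int_\Omega\sigma e^{-h}|\nabla u|^2\,dx\le CE^\sigma_0(b)$ with an absolute constant $C$. Hence the functions $E^{\sigma_j}_\omega(b)=\int_\Omega\sigma_je^{-W_\omega}\nabla u\cdot\nabla u\,dx$ are holomorphic on $\mathcal V$ and bounded uniformly in $j$. A holomorphic function on $\mathcal V$ is determined by its values on a dense set of real points. By Montel's theorem, $E^{\sigma_j}_\omega$ therefore converges locally uniformly with all derivatives, and the limit is $E^{\mathcal N}_\omega$ for real $\omega$. The claim follows from \eqref{eqcurrent}.
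\end{proof}

Since $0$ is a regular zero of $\T I^*$, the two lemmas yield the following statement.

\begin{proposition}
\label{propsigma}
There are a positive function $\sigma$ with $\sigma-1\in C_c^\infty(\Omega)$ and a point $\theta_0\in\PP$, with $(0,\theta_0)$ in the interior of $\mathcal B$, such that $\theta_0$ is a regular zero of $\T I^\sigma$.
\end{proposition}

\section{Derivation of a degenerate steady state}
\label{secsteady}

From now on $\sigma$ and $\theta_0$ are fixed as in Proposition \ref{propsigma}. We couple the wells to the network through a small parameter $\kappa>0$ and set
\begin{equation}
\label{eqdoping}
a_\theta:=\chi+\kappa\sigma e^{-g_\theta},\qquad D^0_\theta:=\chi e^{-h}+\kappa-\lambda\,\Delta\ln\frac{a_\theta}\kappa.
\end{equation}
Since $\ln(a_\theta/\kappa)\in C_c^\infty(\Omega)$, the profile $D^0_\theta$ is smooth and equals $\kappa$ near $\partial\Omega$. We first study the unipolar equation
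\begin{equation}
\label{equni}
\partial_tn=\F_0(n,\theta):=\nabla\cdot(\nabla n+n\nabla\psi),\quad\psi=h+G(n-D^0_\theta),\quad n=\kappa\text{ on }\Gamma.
\end{equation}
In the variables $v:=\psi+\ln(a_\theta/\kappa)$ and $u:=ne^\psi/\kappa$, and with $A:=a_\theta e^{-v}=\kappa e^{-\psi}$, we have
\begin{equation}
\label{eqslotboom}
n=Au,\qquad\nabla n+n\nabla\psi=A\nabla u,\qquad v=h+G(Au-\chi e^{-h}-\kappa),
\end{equation}
and $u=e^{\pm U/2}$ on $\Gamma_\pm$. In the next two lemmas, the constants $C$ may depend on $\sigma$ but not on $\kappa$.

\begin{lemma}
\label{lemquasi}
For small $\kappa$ there are smooth maps $n^\kappa(\omega)\in\kappa+W^{1,q}_\Gamma$ and $\Phi^\kappa(\omega)\in\R^N$, defined on a neighbourhood of $(0,\theta_0)$ independent of $\kappa$, such that
\begin{equation}
\label{equniquasi}
\F_0(n^\kappa,\theta)=\sum_i\Phi_i^\kappa\varphi_i,\qquad\kappa^{-1}\langle n^\kappa e^\psi\rangle_i=e^{\xi_i}.
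\end{equation}
The map $\T\Phi^\kappa$ has a regular zero $\theta_\kappa$, and $\theta_\kappa\to\theta_0$ as $\kappa\to0$. The steady state $n_*:=n^\kappa(0,\theta_\kappa)$, its flux $J$, and the derivatives $k_j:=\partial_{\xi_j}n^\kappa(0,\theta_\kappa)$ satisfy
\begin{equation}
\label{eqbounds}
\frac{\chi+\kappa}C\le n_*\le C(\chi+\kappa),\qquad\int_\Omega\frac{|J|^2}{n_*}\,dx\le C\kappa,\qquad\int_\Omega\frac{k_j^2}{n_*}\,dx\le C,
\end{equation}
and $k_j\to k_j^0$ in $L^2(\Omega)$ as $\kappa\to0$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We first treat $v$ as given. Let $(v,\xi,\theta)$ vary in a small ball about $(h,0,\theta_0)$ in $C(\ol\Omega;\C)\times\C^M$, independent of $\kappa$, on which
\[
\re A\ge(\chi+\kappa)/C,\qquad|A|\le C(\chi+\kappa).
\]
Let $\wt b$ be a smooth function that equals $e^{\pm U/2}$ near $\Gamma_\pm$ and vanishes on the wells. Put $\wt u:=\wt b+\sum_ie^{\xi_i}\zeta_i$ and $H:=\{f\in H^1_\Gamma:\langle f\rangle_i=0\text{ for all }i\}$. The Lax--Milgram lemma gives a unique $u=u_\kappa[v,\omega]\in\wt u+H$ with $\int_\Omega A\nabla u\cdot\nabla f\,dx=0$ for all $f\in H$. It depends holomorphically on $(v,\omega)$. Since $\nabla\wt u=0$ on the wells,
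\begin{equation}
\label{eqenergy}
\int_\Omega(\chi+\kappa)|\nabla u|^2\,dx\le C\int_\Omega(\chi+\kappa)|\nabla\wt u|^2\,dx\le C\kappa.
\end{equation}
Together with \eqref{eqpoincare}, this implies
\begin{equation}
\label{equbound}
\|u\|_{H^1}\le C,\qquad\int_\Omega\chi_i|u-e^{\xi_i}|^2\,dx\le C\kappa,\qquad\Big\|Au-\sum_i\chi_ie^{\xi_i-v}\Big\|_{L^2}\le C\sqrt\kappa.
\end{equation}
For every $f\in H^1_\Gamma$ we have $f-\sum_i\langle f\rangle_i\zeta_i\in H$. As $\chi\nabla\zeta_i=0$, it follows that
\begin{equation}
\label{eqphi}
\nabla\cdot(A\nabla u)=\sum_i\Phi_i\varphi_i,\qquad\Phi_i=-\kappa\int_\Omega\sigma e^{-g_\theta-v}\nabla u\cdot\nabla\zeta_i\,dx.
\end{equation}

\smallskip\noindent
\textbf{Step 2.} It remains to solve
\[
\Psi_\kappa(v,\omega):=v-h-G\big(Au_\kappa[v,\omega]-\chi e^{-h}-\kappa\big)=0.
\]
By \eqref{equbound}, $\|\Psi_\kappa-\Psi_0\|_{C(\ol\Omega)}\le C\sqrt\kappa$ on the ball of Step 1. Cauchy's estimates give the same bound for the first derivatives on a smaller ball. Thus $v\mapsto v-\partial_v\Psi_0(h,0)^{-1}\Psi_\kappa(v,\omega)$ is a uniform contraction of a small ball about $h$, for small $\kappa$ and for $\omega$ in a fixed complex ball about $(0,\theta_0)$. Its fixed point $v^\kappa(\omega)$ is holomorphic, is real for real $\omega$, and tends to $v^0(\xi)$ uniformly as $\kappa\to0$.

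Inserting $v^\kappa$ defines $u^\kappa$, $n^\kappa:=Au^\kappa$, and $\Phi^\kappa$. By \eqref{eqslotboom} and \eqref{eqphi}, they satisfy \eqref{equniquasi}. The equation $\Psi_\kappa=0$ shows that $v^\kappa$ is smooth in $\omega$ with values in $W^{1,q}(\Omega)$. By \eqref{eqphi} and \eqref{eqiso}, the same holds for $u^\kappa$ and $n^\kappa$ at real $\omega$.

\smallskip\noindent
\textbf{Step 3.} Fix a real $\omega$ and let $u$ be a weak $H^1$ limit point of $u^\kappa(\omega)$ as $\kappa\to0$. By \eqref{equbound}, $u=e^{\xi_i}$ on $\Omega_i$. Test \eqref{eqphi} with a function $f\in H^1_\Gamma$ that vanishes on the wells, divide by $\kappa$, and pass to the limit. This gives $\int_\Omega\sigma e^{-W_\omega}\nabla u\cdot\nabla f\,dx=0$. Hence $u$ is the minimiser in \eqref{eqcurrent}, and $\Phi^\kappa(\omega)/\kappa\to I^\sigma(\omega)$. The functions $\Phi^\kappa/\kappa$ are holomorphic and uniformly bounded, so all their derivatives converge locally uniformly as well. This yields the regular zeros $\theta_\kappa\to\theta_0$.

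At $\omega=(0,\theta_\kappa)$ we have $\nabla\cdot(A\nabla u)=0$, and the maximum principle gives $e^{-|U|/2}\le u\le e^{|U|/2}$. This proves the first bound in \eqref{eqbounds}, and the second follows from \eqref{eqenergy}. On the complex ball, \eqref{equbound} shows that $\int_\Omega|n^\kappa|^2/(\chi+\kappa)\,dx\le C$ and that $n^\kappa\to\sum_i\chi_ie^{\xi_i-v^0(\xi)}$ uniformly in $L^2(\Omega)$. Cauchy's estimates and \eqref{eqk0} give the assertions on $k_j$.
\end{proof}

Let $\psi_*$ be the potential of $n_*$. The linearisation of \eqref{equni} at $n_*$ is
\[
L\nu:=\nabla\cdot\big(\nabla\nu+\nu\nabla\psi_*+n_*\nabla G\nu\big),\qquad\nu\in W^{1,q}_\Gamma.
\]
It generates an analytic semigroup on $W^{-1,q}_\Gamma$ and has compact resolvent. We use complex-valued functions and the norm $\|\nu\|_*^2:=\int_\Omega|\nu|^2/n_*\,dx$. The following lemma is a linearised entropy--entropy production estimate for perturbations that leave the stored charges unchanged. It needs no restriction on $U$, because the stationary flux is small by \eqref{eqbounds}.

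\begin{lemma}
\label{lementropy}
Let $C_0>0$, and let $\kappa$ be sufficiently small depending on $C_0$. Suppose that $f_1,\dots,f_N\in L^2(\Omega)$ satisfy $\int_\Omega f_j\zeta_i\,dx=\delta_{ij}$ and $\|f_j\|_*\le C_0$. If $\re s\ge0$, $\beta\in\C^N$, and $\nu\in W^{1,q}_\Gamma$ are such that
\begin{equation}
\label{eqeigen}
L\nu-s\nu=\sum_j\beta_jf_j,\qquad\int_\Omega\nu\zeta_i\,dx=0\quad(1\le i\le N),
\end{equation}
then $\nu=0$ and $\beta=0$.
\end{lemma}

\begin{proof}
Let $w:=\nu/n_*+G\nu\in W^{1,q}_\Gamma$ be the variation of the quasi-Fermi potential, and put $\mathcal D^2:=\int_\Omega n_*|\nabla w|^2\,dx$. Since $J=\nabla n_*+n_*\nabla\psi_*$, we can write
\begin{equation}
\label{eqL}
L\nu=\nabla\cdot\Big(n_*\nabla w+\frac\nu{n_*}J\Big).
\end{equation}
We also note that
\begin{equation}
\label{eqhessian}
\int_\Omega\nu\ol w\,dx=\|\nu\|_*^2+\lambda\|\nabla G\nu\|_{L^2}^2,\qquad\|G\nu\|_{C(\ol\Omega)}+\|\sqrt{n_*}\,w\|_{L^2}\le C\|\nu\|_*.
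\end{equation}

Put $w':=w-\sum_i\langle w\rangle_i\zeta_i$. By \eqref{eqbounds}, \eqref{eqpoincare}, and Poincar\'e's inequality in $H^1_\Gamma$,
\[
\int_\Omega n_*|w'|^2\,dx\le C\sum_i\int_\Omega\chi_i|w-\langle w\rangle_i|^2\,dx+C\kappa\|w\|_{L^2}^2\le C\mathcal D^2.
\]
The constraints in \eqref{eqeigen} give $\|\nu\|_*^2\le\int_\Omega\nu\ol w\,dx=\int_\Omega\nu\ol{w'}\,dx$. Hence
\begin{equation}
\label{eqcoercive}
\|\nu\|_*\le C\mathcal D.
\end{equation}

Testing \eqref{eqeigen} with $\zeta_j$ gives $\beta_j=\langle L\nu,\zeta_j\rangle$. As $\int_\Omega n_*|\nabla\zeta_j|^2\,dx\le C\kappa$, we deduce from \eqref{eqL}, \eqref{eqbounds}, and \eqref{eqcoercive} that
\[
|\beta_j|\le C\sqrt\kappa\,(\mathcal D+\|\nu\|_*)\le C\sqrt\kappa\,\mathcal D.
\]
Next, $\nabla\cdot J=0$ implies $\int_\Omega J\cdot\nabla|w|^2\,dx=0$. Inserting $\nu/n_*=w-G\nu$ into \eqref{eqL}, we therefore find
\[
\re\langle L\nu,\ol w\rangle=-\mathcal D^2+\re\int_\Omega(G\nu)\,J\cdot\nabla\ol w\,dx\le-\mathcal D^2+C\sqrt\kappa\,\mathcal D^2.
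\]
Finally, we test \eqref{eqeigen} with $\ol w$. By \eqref{eqhessian} and \eqref{eqcoercive}, $|\int_\Omega f_j\ol w\,dx|\le CC_0\mathcal D$, and so
\[
0\le\re s\int_\Omega\nu\ol w\,dx\le-\big(1-C(1+C_0)\sqrt\kappa\big)\mathcal D^2.
\]
For small $\kappa$ this forces $\mathcal D=0$, and thus $\nu=0$ and $\beta=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propsteady}]
\textbf{Step 1.} We begin with the unipolar equation. Since $\T\Phi^\kappa(\theta_\kappa)=0$ and $d\ge1$, differentiating \eqref{equniquasi} gives $Lk_j=0$. By Lemmas \ref{lemcapacity} and \ref{lemquasi}, the matrix $(\int_\Omega k_j\zeta_i\,dx)$ tends to the invertible matrix $\mathsf C$. So $\mathcal K:=\operatorname{span}\{k_j\}$ has a basis $\wt k_1,\dots,\wt k_N$ with $\int_\Omega\wt k_j\zeta_i\,dx=\delta_{ij}$ and $\|\wt k_j\|_*\le C$. The functions $\varphi_j$ have the same two properties. We now fix $\kappa$ so small that Lemma \ref{lementropy} applies to both families.

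Every $\nu\in W^{1,q}_\Gamma$ is the sum of an element of $\mathcal K$ and a function satisfying the constraints in \eqref{eqeigen}. Hence the lemma with $f_j=\wt k_j$ shows that
\[
\re s\ge0,\quad L\nu-s\nu\in\mathcal K\qquad\Longrightarrow\qquad\nu\in\mathcal K.
\]
Thus $0$ is the only eigenvalue of $L$ with $\re s\ge0$, it is semisimple, and $\ker L=\mathcal K$. The spectrum is discrete and lies in a sector, so its remainder stays at a positive distance from the imaginary axis.

The lemma with $f_j=\varphi_j$ and $s=0$ shows that $L\nu=\sum_j\beta_j\varphi_j$ implies $\beta=0$ and $\nu\in\mathcal K$. Let $\Xi'$ be the derivative at $n_*$ of $\Xi:=(\kappa^{-1}\langle ne^\psi\rangle_i)_i$. By \eqref{equniquasi}, $\Xi'k_j$ is the $j$th unit vector. Therefore the map
\begin{equation}
\label{eqbordered}
W^{1,q}_\Gamma\times\R^N\ni(\nu,\beta)\mapsto\Big(L\nu-\sum_j\beta_j\varphi_j,\ \Xi'\nu\Big)\in W^{-1,q}_\Gamma\times\R^N
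\end{equation}
is injective. It is Fredholm of index zero, hence an isomorphism.

\smallskip\noindent
\textbf{Step 2.} We add the holes and the traps. For $\delta:=(n_0,p_0)$ near $0\in\R^2$ set
\begin{equation}
\label{eqfulldoping}
n_\Gamma:=\kappa,\qquad p_\Gamma:=\frac{n_0p_0}\kappa,\qquad D_\theta:=D^0_\theta-p_\Gamma+\frac{\varepsilon\kappa}{\kappa+n_0}.
\end{equation}
Then $D_\theta$ is admissible and \eqref{eqohmic} holds. The field $\F$ is smooth in $(z,\theta,\delta)$ near the point given by $(n,p,n_{tr})=(n_*,0,1)$, $\theta=\theta_\kappa$, and $\delta=0$. For $\varepsilon=0$ this uses $S=c_nn_*>0$. If $\delta=0$, $p=0$, and $n_{tr}=1$, then $\F=(\F_0,0,0)$. The linearisation $\LL_0$ at the above point maps $(\nu,\nu_p,\nu_{tr})$ to
\[
\begin{pmatrix}
L\nu+\nabla\cdot\big(n_*\nabla G(\varepsilon\nu_{tr}-\nu_p)\big)+c_nn_*\nu_{tr}\\[2pt]
\nabla\cdot(\nabla\nu_p-\nu_p\nabla\psi_*)-c_p\nu_p\\[2pt]
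-\varepsilon^{-1}(c_nn_*\nu_{tr}+c_p\nu_p)
\end{pmatrix}.
\]
For $\varepsilon=0$, the last row is absent and $c_nn_*\nu_{tr}$ is replaced by $-c_p\nu_p$.

In the order $\nu_p,\nu_{tr},\nu$ this operator is triangular. The trap block is multiplication by a strictly negative continuous function. The hole block has compact resolvent. Testing its eigenvalue equation with $e^{-\psi_*}\ol{\nu_p}$ gives
\[
(s+c_p)\int_\Omega e^{-\psi_*}|\nu_p|^2\,dx=-\int_\Omega e^{\psi_*}\big|\nabla(e^{-\psi_*}\nu_p)\big|^2\,dx<0,
\]
so its spectrum is strictly negative as well. Consequently, $0$ is a semisimple eigenvalue of $\LL_0$ of multiplicity $N$, and the remaining spectrum lies in $\{\re s\le-2\gamma_0\}$ for some $\gamma_0>0$. By triangularity, the analogue of \eqref{eqbordered} for $\LL_0$, with $\psi$ in $\Xi$ given by \eqref{eqpsi}, is an isomorphism from $\X^1\times\R^N$ to $\X\times\R^N$.

\smallskip\noindent
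\textbf{Step 3.} By the implicit function theorem, the equations
\[
\F(z,D_\theta)=\sum_i\Phi_i\varphi_i,\qquad\Xi_i=e^{\xi_i}
\]
have a locally unique solution $(z,\Phi)$ that is smooth in $(\xi,\theta,\delta)$ near $(0,\theta_\kappa,0)$. For $\delta=0$ it is the family of Lemma \ref{lemquasi}. Hence, for small $\delta$, the map $\T\Phi$ has a regular zero $\theta_*=\theta_*(\delta)$, which tends to $\theta_\kappa$ as $\delta\to0$.

The linearisation $\LL$ at $z_*=z(0,\theta_*)$ differs from $\LL_0$ by an operator $\X^\alpha\to\X$ whose norm tends to $0$ with $\delta$. The resolvent of $\LL_0$ is uniformly bounded from $\X$ to $\X^\alpha$ on $\{\re s\ge-\gamma_0,\ |s|\ge\gamma_0/2\}$. By a Neumann series, this set lies in the resolvent set of $\LL$ for small $\delta$, and the spectral projection of $\LL$ for the disc $\{|s|<\gamma_0/2\}$ has rank $N$. The $N$ vectors $\partial_{\xi_j}z(0,\theta_*)$ lie in $\ker\LL$ because $\T\Phi(\theta_*)=0$, and they are independent because $\Xi_i=e^{\xi_i}$. They therefore span the range of this projection, which proves (b).

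The analogue of \eqref{eqbordered} for $\LL$ is still injective for small $\delta$. If $\LL z'=\sum_j\beta_j\varphi_j$, we can add an element of $\ker\LL$ to $z'$ so that $\Xi'z'=0$. Then $\beta=0$, which proves (c).

\smallskip\noindent
\textbf{Step 4.} It remains to check the signs at $z_*$ for small $n_0,p_0>0$. By continuity, $n>0$ and $S>0$ on $\ol\Omega$. By \eqref{eqsrh}, the function $f:=pe^{-\psi}$ solves
\[
-\nabla\cdot(e^\psi\nabla f)+\frac{c_nc_p\,ne^\psi}S\Big(f-\frac{n_0p_0}{ne^\psi}\Big)=0
\]
and is positive on $\Gamma$. The maximum principle gives $\min_{\ol\Omega}f>0$. Then $0<n_{tr}<1$ by \eqref{eqsrh}, and (a) is proved.
\end{proof}

\section{Proof of the realisation theorems}
\label{secproof}

We use the centre manifold theorem in the following form, see \cite[Sections 6.1--6.2]{Hen81} and \cite{VI92}. Consider $\dot z=\LL(z-z_*)+\mathcal R(z,\mu)$, where $\LL$ generates an analytic semigroup and $\mathcal R$ is smooth from a neighbourhood of $(z_*,0)$ in $\X^\alpha\times\R$ to $\X$. Assume that $\mathcal R$ and $\partial_z\mathcal R$ vanish at $(z_*,0)$. Assume also that the spectrum of $\LL$ consists of $0$, with a spectral projection $P$ of finite rank, and a subset of $\{\re s\le-\gamma_0\}$. Then, for every finite $m$, there is a $C^m$ map $H$ from a neighbourhood of $(0,0)$ in $P\X\times\R$ to $(1-P)\X^\alpha$ with $H(0,0)=0$ and the following property. For small $|\mu|$, the quantity
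\[
\varrho(z,\mu):=\big\|(1-P)(z-z_*)-H(P(z-z_*),\mu)\big\|_{\X^\alpha}
\]
satisfies
\begin{equation}
\label{eqattract}
\varrho(z(t),\mu)\le C_1e^{-\gamma t}\varrho(z(0),\mu)
\end{equation}
along every solution, as long as it stays in a neighbourhood $\mathcal O$ of $z_*$. Here $\mathcal O$, $C_1$, and $\gamma>0$ do not depend on $\mu$. In particular, the graph $\{\varrho=0\}$ is locally invariant.

\begin{proof}[Proof of Theorem \ref{thmmain}]
\textbf{Step 1.} By the Weierstrass theorem we may assume that $X$ is a polynomial. Choose $d>\max\{\deg X,\ell\}$ and apply Proposition \ref{propsteady}. Let $P$ be the spectral projection of $\LL$ onto its kernel. By (b) and (c), the matrix $\mathsf Q$ defined by
\[
P\varphi_i=\sum_j\mathsf Q_{ji}\,\partial_{\xi_j}z(0,\theta_*)
\]
is invertible. The expression $X_\mu(\xi):=\mu^dX(\xi/\mu)$ is a homogeneous polynomial of degree $d$ in $(\xi,\mu)$, and it vanishes for $\mu=0$ since $d>\deg X$. By (a), there is a smooth curve $\theta(\mu)$ with $\theta(0)=\theta_*$ and $\T\Phi(\theta(\mu))=\mathsf Q^{-1}X_\mu$. With $r:=|\xi|+|\mu|$, this means
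\begin{equation}
\label{eqjet}
\Phi(\xi,\theta(\mu))=\mathsf Q^{-1}X_\mu(\xi)+O(r^{d+1})=O(r^d).
\end{equation}
We abbreviate $\F(z,\mu):=\F(z,D_{\theta(\mu)})$ and $\wh z(\xi,\mu):=z(\xi,\theta(\mu))$.

\smallskip\noindent
\textbf{Step 2.} Apply the centre manifold theorem with $m=d+1$. By (b), the function $\Pi(\xi,\mu):=P(\wh z(\xi,\mu)-z_*)$ is a local diffeomorphism $\R^N\to P\X$ for each small $\mu$. We parametrise the centre manifold by
\[
\wh Z(\xi,\mu):=z_*+\Pi(\xi,\mu)+H(\Pi(\xi,\mu),\mu).
\]
The flow on it is then given by
\[
\dot\xi=\wh Y(\xi,\mu):=\partial_\xi\Pi(\xi,\mu)^{-1}P\F(\wh Z(\xi,\mu),\mu).
\]
As $P\LL=0$, the map $P\F=P\mathcal R$ is smooth near $(z_*,0)$ in $\X^\alpha\times\R$, and its $z$-derivative vanishes at that point. In particular, $\wh Y$ is of class $C^{d+1}$.

We claim that
\begin{equation}
\label{eqclose}
\|\wh z-\wh Z\|_{\X^\alpha}=\varrho(\wh z,\mu)=O(r^d).
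\end{equation}
Fix $t_1$ with $C_1e^{-\gamma t_1}\le\frac12$, and let $z(t)$ be the solution starting at $\wh z$. By \eqref{eqquasi} and \eqref{eqjet}, the constant function $\wh z$ solves the equation up to an error $O(r^d)$ in $\X$. Variation of constants and the singular Gronwall inequality give $\|z(t)-\wh z\|_{\X^\alpha}\le Cr^d$ on $[0,t_1]$ for small $r$. Since $\varrho$ is Lipschitz continuous, \eqref{eqattract} yields
\[
\varrho(\wh z,\mu)\le\varrho(z(t_1),\mu)+Cr^d\le\tfrac12\varrho(\wh z,\mu)+Cr^d,
\]
which is \eqref{eqclose}.

On the segment from $\wh z$ to $\wh Z$ we have $\partial_zP\F=O(r)$. Hence
\[
P\F(\wh Z,\mu)=\sum_i\Phi_i(\xi,\theta(\mu))\,P\varphi_i+O(r^{d+1}).
\]
Using \eqref{eqjet}, the definition of $\mathsf Q$, and $\partial_{\xi_j}\Pi=\partial_{\xi_j}z(0,\theta_*)+O(r)$, we conclude that
\begin{equation}
\label{eqreduced}
\wh Y(\xi,\mu)=X_\mu(\xi)+O(r^{d+1}).
\end{equation}

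\smallskip\noindent
\textbf{Step 3.} The remainder in \eqref{eqreduced} is of class $C^{d+1}$ in $(\xi,\mu)$. By Taylor's theorem, its derivatives of order $j\le d$ are $O(r^{d+1-j})$. For $\mu>0$, the substitution $\xi=\mu y$ therefore gives
\[
\dot y=\mu^{d-1}Y(y),\qquad Y(y):=\mu^{-d}\wh Y(\mu y,\mu),\qquad\|Y-X\|_{C^\ell(2\B)}\le C\mu.
\]
Fix $\mu$ so small that $C\mu<\eta$, that $Y$ points strictly inward on $\partial\B$, and that $\wh Z(2\mu\B,\mu)$ lies in a small ball about $z_*$ whose closure is contained in $\mathcal O$. By (a) and Proposition \ref{proplocal}, we may assume that all states in $\mathcal O$ have the required signs and that $\mathcal R$ is bounded there. Then (i) holds with $D:=D_{\theta(\mu)}$, $c:=\mu^{d-1}$, and $Z(y):=\wh Z(\mu y,\mu)$.

For a solution near $\mathcal M$, define $y(t)$ by $P(z(t)-z_*)=\Pi(\mu y(t),\mu)$, and put $\varrho_0:=\dist(z(0),\mathcal M)$. From here on, constants may depend on $\mu$. We have $|y(0)|\le1+C\varrho_0$. As long as $z(t)\in\mathcal O$ and $|y(t)|<2$, estimate \eqref{eqattract} gives
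\begin{equation}
\label{eqperturbed}
\|z(t)-Z(y(t))\|_{\X^\alpha}+|\dot y(t)-cY(y(t))|\le C\varrho_0e^{-\gamma t}.
\end{equation}
Near $\partial\B$, the product $y\cdot Y(y)$ is bounded above by a negative constant. For small $\varrho_0$, it follows that $|y(t)|$ decreases until $y(t)\in\B$, that this takes a time at most $C\varrho_0$, and that $y(t)$ then stays in $\B$. So $z(t)$ never leaves $\mathcal O$. The solution is global, \eqref{eqperturbed} holds for all $t$, and (ii) follows.

For (iii), take a $C^1$ Lyapunov function $V\ge0$ for $Y$ on a neighbourhood of $\mathcal A$, which vanishes exactly on $\mathcal A$ and has $\nabla V\cdot Y<0$ elsewhere \cite{Wil69}. By \eqref{eqperturbed},
\[
\frac d{dt}V(y)\le c\,\nabla V\cdot Y(y)+C\varrho_0e^{-\gamma t}.
\]
If $V(y(0))$ and $\varrho_0$ are small, then $V(y(t))$ remains small and tends to $0$. Together with \eqref{eqperturbed}, this proves (iii).
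\end{proof}

Step 1 of the proof of Proposition \ref{propsteady} already gives (a)--(c) for the unipolar equation \eqref{equni}. The argument above thus applies to that equation without any smallness hypothesis.

\begin{proof}[Proof of Theorem \ref{thmsmall}]
Put $\delta:=\rho^2$. Measure lengths in units of $\rho$, time in units of $\delta$, and $n,p,D$ in units of $1/\delta$. This turns the problem on $\rho\Omega$ into \eqref{eqsystem}--\eqref{eqohmic} on $\Omega$, with $\lambda$ and $U$ unchanged and with $c_n,c_p,\varepsilon,n_0,p_0$ all multiplied by $\delta$. Cancel the common factor $\delta$ in the trap equation or, if $\varepsilon=0$, in the quotients \eqref{eqsrh}. With the choice \eqref{eqfulldoping} for the new constants, $\F$ is again smooth up to $\delta=0$, and it equals $(\F_0,0,0)$ for $\delta=0$, $p=0$, $n_{tr}=1$.

The linearisation at $\delta=0$ is again triangular. Its diagonal blocks are $L$, the operator $\nu_p\mapsto\nabla\cdot(\nabla\nu_p-\nu_p\nabla\psi_*)$, and, if $\varepsilon>0$, multiplication by $-c_nn_*/\varepsilon$. The last two have strictly negative spectrum, as shown in Step 2 of the proof of Proposition \ref{propsteady}. Steps 3 and 4 of that proof now apply unchanged for small $\delta>0$, and so does the proof of Theorem \ref{thmmain}.
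\end{proof}

\begin{proof}[Proof of Corollary \ref{corchaos}]
Embed $\Sigma$ into the interior of $\B\subset\R^N$ for some $N$. Let $\varpi$ be the nearest-point projection of a tubular neighbourhood onto $\Sigma$. Choose a smooth vector field $X$ that equals $X_0(\varpi(y))-K(y-\varpi(y))$ near $\Sigma$ and $-y$ near $\partial\B$. For large $K$, the manifold $\Sigma$ is normally hyperbolic and attracting. By the persistence theorem \cite{Fen71}, every $Y$ that is sufficiently $C^1$-close to $X$ has an asymptotically stable invariant manifold that is $C^1$-close to $\Sigma$. The projection $\varpi$ carries the restriction of $Y$ to a vector field $C^1$-close to $X_0$. The first assertion thus follows from parts (i) and (iii) of Theorems \ref{thmmain} and \ref{thmsmall}.

For the first example, let $\Sigma$ consist of points and circles, with $X_0$ nowhere zero on the circles. For the second, take the geodesic flow on the unit tangent bundle of a closed hyperbolic manifold of large dimension. It is an Anosov flow, the Anosov property is $C^1$-open, and Anosov flows have positive topological entropy, see \cite{KH95}.
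\end{proof}

\section{Conclusion and Outlook}

Without bias, the drift--diffusion--Poisson system has a Lyapunov functional. We have shown that with any non-zero bias, suitably doped devices reproduce every flow on a closed manifold up to a small perturbation, and that they do so stably. Field-dependent mobilities, impact ionisation, heterojunctions, and external circuits are not needed. Consequently, an entropy--entropy production inequality relative to a current-carrying steady state cannot hold under a smallness condition on the voltage alone.

The construction has limits, which suggest three further questions.
\begin{itemize}
\item The thresholds for $n_0,p_0$ and for the size $\rho$ depend on the prescribed dynamics and on $U$, and they are not explicit. We do not know whether the doping alone suffices when the domain and all constants of the bipolar model are fixed.
\item We have no useful bound on the size of $D$ and no control of its sign. The motion we construct is slow and of small amplitude, and $\mathcal M$ is only shown to attract a neighbourhood. It would be interesting to determine the least voltage at which a device with $\|D\|_{L^\infty}\le K$ can oscillate, as $K\to\infty$.
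\item Lemma \ref{lemwire} uses the third dimension to let wires pass each other. Which dynamics are possible in one and two dimensions is not decided by our method.
\end{itemize}

\end{document}
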